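# Higher extensions between Weyl modules for SL₂ over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker computed recursively the Ext groups between Weyl modules for classical and quantum $SL_2$ over a field. We compute the derived Hom between any two Weyl or dual Weyl modules over every commutative ring and for every quantum parameter. It is an explicit direct sum of Koszul complexes on cyclotomic polynomials. This gives the integral Ext groups in all degrees, also for hook Weyl modules of general linear groups. In characteristic $p$ we find the exact exponential growth rate of the Ext groups between Weyl modules.

## 1. Introduction

### 1.1 Previous results

Over an algebraically closed field of characteristic $p$, Parker [Pa, Theorem 5.1 and §7] gave a recursion for $\operatorname{Ext}^i(\Delta(\lambda),\Delta(\mu))$ for $SL_2$ and for quantum $GL_2$. For the classical group, Miemietz and Turner [MT] described the Yoneda algebra. Raicu and VandeBogert [RV1], [RV2, Theorem 1.6] found a closed generating function for the dimensions. These computations are all over fields.

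Over $\mathbb Z$, Akin and Buchsbaum [AB] computed $\operatorname{Ext}^1$. The group $\operatorname{Ext}^2$ is also known; see the survey in the introduction of [Ku]. For hook Weyl modules, the integral groups are known in degrees 1 and 2 and in the top degree [MS], [St].

The maximum over $\lambda,\mu$ of $\dim\operatorname{Ext}^n(\Delta(\lambda),\Delta(\mu))$ is finite [BLM] and grows at least exponentially in $n$ [EHP]. For $\lambda=0$ and $p$ odd, Lux, Ngo and Zhang [LNZ] proved an exponential upper bound with base $4e^{2\pi/\sqrt3}$, and a Fibonacci bound for $n\le 2p-3$. They suggested in [LNZ, §3] that the Fibonacci bound might hold for all $n$.

### 1.2 Setting

Let $A=\mathbb Z[v,v^{-1}]$ and $q=v^2$, and let $R$ be any commutative $A$-algebra. Write $\Phi_t$ for the cyclotomic polynomial $\Phi_t(q)$.

Let $S_R(n)=S_A(n)\otimes_AR$ be the $q$-Schur algebra $S_q(2,n)$. Its modules are the weight modules for Lusztig's form of $U_v(\mathfrak{sl}_2)$ with weights in $\{n,n-2,\dots,-n\}$. Among them are the Weyl modules $\Delta(\lambda)$ and their contravariant duals $\nabla(\lambda)$, for $0\le\lambda\le n$ with $\lambda\equiv n\pmod 2$.

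We take $\operatorname{RHom}$ over $S_R(n)$. For these modules it is independent of $n$, by quasi-heredity. It computes Ext for $SL_2$ when $v=1$ and $R$ is a field or $\mathbb Z$, and Ext for the Dipper–Donkin quantum $GL_2$ when $R$ is a field. See [Do] and [Ku, §1] for these standard facts.

### 1.3 Results

Let $K(a)$ be the complex $R\xrightarrow{a}R$ in degrees $0,1$, and let $K(a_1,\dots,a_t)=K(a_1)\otimes\dots\otimes K(a_t)$. For $N\ne0$ and $r\ge1$ put
$$\theta(N,r)=\prod_{t\mid N,\ t>r}\Phi_t .$$

A *chain* is a partition $\nu=(n_1^{k_1},\dots,n_t^{k_t})$ whose distinct parts $2\le n_1<\dots<n_t$ satisfy $n_1\mid n_2\mid\dots\mid n_t$. Here $k_i\ge1$ are the multiplicities. Put $s(\nu)=n_1$, $|\nu|=\sum k_in_i$, and
$$L(\nu)=K(\Phi_{n_1},\dots,\Phi_{n_t})\Big[-\sum_i(2k_i-1)\Big].$$
For the empty chain, $s(\emptyset)=\infty$ and $L(\emptyset)=R$.

For $N\ge0$ and $d\ge1$ define
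$$\mathcal K_R(N,d)=B_\infty\ \oplus\ \bigoplus_{s=2}^{d}\ \bigoplus_{\substack{\nu\text{ a chain},\ s(\nu)=s\\ |\nu|=s\lfloor d/s\rfloor}}B_s\otimes L(\nu).$$
Here $B_\infty=K(\theta(N,d))$ if $N>0$, and $B_\infty=R[-1]$ if $N=0$. For finite $s$,
$$B_s=\begin{cases}
0& s\mid d,\ s\mid N,\\
R& s\mid d,\ s\nmid N,\\
R[-1]& s\nmid d,\ s\mid N,\\
K\big(\theta(\gcd(s,N),\ d\bmod s)\big)& s\nmid d,\ s\nmid N.
\end{cases}$$

**Theorem 1.** *Let $0\le\lambda\le\mu$ have the same parity, and put $\sigma=\frac{\lambda+\mu}2+1$ and $\delta=\frac{\mu-\lambda}2$. For every commutative $A$-algebra $R$ there are the following isomorphisms in the derived category of $R$.*

(a) *If $\lambda<\mu$, then $\operatorname{RHom}(\Delta(\lambda),\Delta(\mu))\cong\mathcal K_R(\sigma,\delta)$.*

(b) $\operatorname{RHom}(\nabla(\lambda),\Delta(\mu))\cong\mathcal K_R(\delta,\sigma)[1]$.

Together with contravariant duality and the standard vanishing theorems, this covers every pair of Weyl or dual Weyl modules. The case of (a) where $R$ is a field gives the groups in Parker's recursion. The extension to arbitrary rings, part (b), and the three results below are to my knowledge new, apart from the special cases listed in §1.1. We do not treat simple modules.

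For $s$ a power of a prime $p$ and $r=d\bmod s$, put
$$\beta_s(x)=\begin{cases}1& r=0,\ s\nmid N,\\ x& r>0,\ s\mid N,\\ 1+x& 0<r<\gcd(s,N)<s,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Let $R=\mathbb Z$ and $v=1$, and write $H^i=H^i\mathcal K_{\mathbb Z}(N,d)$. Then*
$$H^0=0,\qquad H^1\cong\mathbb Z\Big/\frac{N}{\gcd(N,\operatorname{lcm}(1,\dots,d))},\qquad H^i\cong\bigoplus_p(\mathbb Z/p)^{\kappa_{p,i}}\quad(i\ge2),$$
*where, with $[u^e]$ denoting the coefficient of $u^e$,*
$$\sum_i\kappa_{p,i}x^i=\sum_{a\ge1}\beta_{p^a}(x)\,\big[u^{p^a\lfloor d/p^a\rfloor}\big]\ \frac{x^2u^{p^a}}{1-x^2u^{p^a}}\prod_{b>a}\frac{1+xu^{p^b}}{1-x^2u^{p^b}} .$$
*In particular, for $SL_2$ over $\mathbb Z$, the groups $\operatorname{Ext}^i(\Delta(\lambda),\Delta(\mu))$ with $i\ge2$ and $\operatorname{Ext}^i(\nabla(\lambda),\Delta(\mu))$ with $i\ge1$ have square-free exponent.*

For example, over any $R$,
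$$\operatorname{RHom}(\Delta(0),\Delta(10))\cong K(\Phi_6)\oplus K(\Phi_2)[-4]\oplus K(\Phi_3)[-2]\oplus K(\Phi_2,\Phi_4)[-1]\oplus K(\Phi_5)[-1].$$
Over $\mathbb Z$ the nonzero groups are $\operatorname{Ext}^2=\mathbb Z/10$, $\operatorname{Ext}^3=\mathbb Z/6$ and $\operatorname{Ext}^5=\mathbb Z/2$.

**Corollary 3.** *Let $a\ge1$, $1\le d\le b$ and $n\ge a+b$. For the hook Weyl modules of $GL_n$ over $\mathbb Z$, and all $i$,*
$$\operatorname{Ext}^i\big(\Delta(a,1^b),\Delta(a+d,1^{b-d})\big)\cong H^{d+1-i}\mathcal K_{\mathbb Z}(a+b,d).$$

For the last result, fix a prime $p$. Put $\pi_0=1$ and $\pi_k=x^{2k-1}(1+x)$ for $k\ge1$. Define
$$f(x)=\sum\ \prod_{j\ge0}\pi_{k_j}=x+x^2+x^{2p-1}+\cdots,\qquad \rho=\sup\{x>0: f(x)\le1\},$$
where the sum is over finitely supported sequences of integers $k_j\ge0$ with $\sum_{j\ge0}k_jp^{-j}=1$.

**Theorem 4.** *For $SL_2$ over a field of characteristic $p$, let $\gamma_n=\max_{\lambda,\mu}\dim\operatorname{Ext}^n(\Delta(\lambda),\Delta(\mu))$. Then*
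$$\gamma_n\le2(n+1)\rho^{-n},\qquad \lim_{n\to\infty}\gamma_n^{1/n}=\rho^{-1},\qquad \tfrac{1+\sqrt5}2<\rho^{-1}\le8 .$$
*The limit is the same if $\lambda$ is fixed to be $0$. Hence the Fibonacci bound fails for every $p$ and all large $n$.*

The proof of Theorem 1 uses a bar complex of the $q$-divided power algebra. At $v=1$ this is the arithmetic complex of [AB] and [RV1]. We write down a map over $A$ from a sum of Koszul complexes to this complex, and test it over finite fields. Some of the cocycles used are $q$-analogues of those of Lazard [La]. For the trivial module, a related computation over $\mathbb Z[q^{\pm1}]$ occurs in Callegaro's work on braid groups [Ca].

## 2. Preliminaries

We use the following form of Nakayama's lemma.

**(N)** A chain map between bounded complexes of finitely generated projective $A$-modules is a homotopy equivalence if it is a quasi-isomorphism modulo every maximal ideal.

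The quotients of $A$ by maximal ideals are finite fields.

Put $[n]=(v^n-v^{-n})/(v-v^{-1})$. For $n\in\mathbb Z$ and $i\ge0$, put $[n;i]=[n][n-1]\cdots[n-i+1]/[i]!$. For $n\neq0$, $[n]$ is a unit times $\prod_{t\mid n,\,t\ge2}\Phi_t$. So if $0\notin\{a+1,\dots,a+i\}$, then
$$[a+i;i]=\text{unit}\cdot\prod_{t\ge2}\Phi_t^{\lfloor (a+i)/t\rfloor-\lfloor a/t\rfloor-\lfloor i/t\rfloor}.\tag{1}$$
The exponent is $1$ if $(a\bmod t)+(i\bmod t)\ge t$, and $0$ otherwise.

Let $\mathbb F$ be a finite field which is an $A$-algebra. Let $p$ be its characteristic and $\ell$ the order of $q$. Then $\Phi_t=0$ in $\mathbb F$ exactly when $t=\ell p^j$ for some $j\ge0$. List these integers, together with $1$, as
$$1=b_0<b_1<b_2<\cdots .$$
Each divides the next. There are two consequences.

**(C1)** If neither of $s,t$ divides the other, then $(\Phi_s,\Phi_t)=A$.

**(C2)** If $b_j\mid a$ and the interval $(a,a+i]$ contains no multiple of $b_{j+1}$, then $[a+i;i]\ne0$ in $\mathbb F$.

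For (C1), no maximal ideal contains both polynomials. For (C2), the exponent of every $\Phi_{b_l}$ in (1) is zero.

Let $\Gamma=\bigoplus_{i\ge0}AF^{(i)}$, with $F^{(i)}F^{(j)}=[i+j;i]F^{(i+j)}$. We call its grading *depth*, so $F^{(i)}$ has depth $i$. By (1), $F^{(i)}F^{(j)}$ is nonzero over $\mathbb F$ exactly when adding $i$ and $j$ in the mixed radix $(b_l)$ involves no carry. Therefore
$$\Gamma\otimes\mathbb F=\bigotimes_{i\ge0}\Gamma_i,\qquad \Gamma_i=\operatorname{span}\{F^{(cb_i)}:0\le cb_i<b_{i+1}\}\cong\mathbb F[X]/(X^{b_{i+1}/b_i}).\tag{2}$$

Let $Y$ be a graded $\Gamma$-module that is bounded below, with components finitely generated and projective over the ground ring. Write $C(Y)$ for the graded dual of the normalized bar complex $Y\otimes\Gamma_{>0}^{\otimes\bullet}$. Its depth $N$ part $C(Y)_N$ is a bounded complex. It computes graded $\operatorname{Ext}_\Gamma$ from $Y$ to the trivial module placed in depth $N$, and it depends only on the part of $Y$ of depth at most $N$.

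## 3. Splitting the bar complex

Fix an integer $m\ne0$. For $s\ge1$, let $m_s$ be the least multiple of $s$ that is at least $m$. Put $m_\infty=\infty$ if $m>0$, and $m_\infty=0$ if $m<0$.

Let $V_m$ be the graded $\Gamma$-module with basis $w_a$ of depth $a$, for $m\le a<m_\infty$, and action
$$F^{(i)}w_a=[a+i;i]\,w_{a+i}.$$
The coefficient vanishes if $a<0\le a+i$. For $m>0$, $V_m$ is the ideal $\Gamma_{\ge m}$.

### 3.1 The chain map

The complex $T=C(A)$ is the free associative algebra on elements $y_i$ $(i\ge1)$ of degree $1$ and depth $i$. The complex $C(V_m)$ is the free right $T$-module on elements $\xi_a$ $(m\le a<m_\infty)$ of degree $0$ and depth $a$. The differentials are determined by the Leibniz rule and
$$\partial y_n=-\sum_{0<i<n}[n;i]\,y_{n-i}y_i,\qquad \partial\xi_n=\sum_{i=1}^{n-m}[n;i]\,\xi_{n-i}y_i .$$
Multiplication induces the Yoneda product, up to sign.

By (1), $\Phi_n$ divides $[n;i]$ for $0<i<n$. So for $n\ge2$ we have a cocycle
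$$z_n=\partial y_n/\Phi_n\in T,\qquad\text{and}\qquad \partial(z_n^{k-1}y_n)=\Phi_nz_n^k .$$
Thus $z_n^{k-1}y_n$ and $z_n^k$ span a copy of $K(\Phi_n)[-(2k-1)]$ in depth $kn$. Multiplying these copies in increasing order of the parts gives, for each chain $\nu$, a chain map $L(\nu)\to T$ with image in depth $|\nu|$.

For an integer $n$ with $m<n\le m_\infty$, put $r=n-m$ and
$$g_n=\prod_{t\mid n,\ 2\le t\le r}\Phi_t,\qquad c_{n,i}=\frac{g_n\,[n-1;i-1]}{[i]},\qquad \eta_n=\sum_{i=1}^{r}c_{n,i}\,\xi_{n-i}y_i .$$

**Lemma 5.** *The element $\eta_n$ is a cocycle with coefficients in $A$. If $n<m_\infty$, then $\partial\xi_n$ is a unit times $\theta(n,n-m)\eta_n$.*

*Proof.* Suppose $n\ne0$. Then $[n]=\epsilon\, g_n\theta(n,r)$ for a unit $\epsilon$, so $[n;i]=\epsilon\,\theta(n,r)c_{n,i}$. This gives the formula for $\partial\xi_n$. If $t\mid n$ and $t>r\ge i\ge1$, then $\Phi_t$ divides $[n;i]$ by (1). Hence $c_{n,i}\in A$.

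If $n=0$, then $[i]$ divides $g_0$ for $1\le i\le r$, so again $c_{n,i}\in A$.

The coefficient of $\xi_{n-i-j}y_jy_i$ in $\partial\eta_n$ is $c_{n,i}[n-i;j]-c_{n,i+j}[i+j;i]$. Both terms equal $g_n[n-1]\cdots[n-i-j+1]/([i]![j]!)$, so it is zero. ∎

For $2\le s\le\infty$, let $D_s\subset C(V_m)$ be the subcomplex with $A$-basis
$$\{\xi_n: m\le n<m_s\}\ \cup\ \{\eta_n: m<n\le m_s\}.$$

**Theorem 6.** *The multiplication map*
$$\bigoplus_{\nu}D_{s(\nu)}\otimes L(\nu)\longrightarrow C(V_m),$$
*with the sum over all chains including the empty one, is a homotopy equivalence over $A$ in each depth.*

*Proof.* In each depth, both sides are bounded complexes of finite free modules. By (N) we may work over a finite field $\mathbb F$, with the sequence $(b_j)$ of §2. Put
$$a_j=m_{b_j},\qquad J=\{j\ge0:a_j<a_{j+1}\}.$$
Then $m=a_0\le a_1\le\cdots$, and $a_j$ tends to $m_\infty$.

*Step 1: the cohomology of the source.* The complex $L(\nu)$ is contractible unless all parts of $\nu$ lie in $\{b_1,b_2,\dots\}$. In that case its differential is zero.

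For $m<n<m_\infty$, the element $\theta(n,n-m)$ vanishes exactly when some $b_j>n-m$ divides $n$, that is, when $n$ is one of the $a_j$. So $H(D_{b_l})$ has basis $\xi_{a_j},\eta_{a_{j+1}}$ for $j\in J$ with $j<l$. The same holds for $D_\infty$ with all $j\in J$.

It follows that the cohomology of the source has the basis
$$\xi_{a_j}\,\omega,\quad \eta_{a_{j+1}}\,\omega\qquad(j\in J),\qquad \omega=\prod_{i>j}z_{b_i}^{\,l_i}y_{b_i}^{\,\varepsilon_i}.\tag{3}$$
Here $l_i\ge0$ and $\varepsilon_i\in\{0,1\}$ are almost all zero, and the product is in increasing order of $i$. We must show that these cocycles form a basis of the cohomology of $C(V_m)$.

*Step 2: a filtration.* Let $C^{(j)}$ be the span of the $\xi_aT$ with $a<a_j$. These subcomplexes exhaust $C(V_m)$, and $C^{(0)}=0$. We have $C^{(j+1)}/C^{(j)}=C(W_j)$, where $W_j$ is the subquotient of $V_m$ with basis $w_a$ for $a_j\le a<a_{j+1}$.

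The cocycles (3) with index $j$ lie in $C^{(j+1)}$. It suffices to show that they map to a basis of $H(C(W_j))$. Indeed, the connecting maps in the long exact sequences then vanish, and the theorem follows by induction on $j$.

*Step 3: the structure of $W_j$.* Fix $j\in J$, and write $a_{j+1}-a_j=cb_j$ with $0<c<b_{j+1}/b_j$. By (C2), $F^{(i)}w_{a_j}\ne0$ for $0\le i<cb_j$. Hence, up to a shift in depth,
$$W_j\cong\Gamma/\Gamma_{\ge cb_j}\cong\Gamma_0\otimes\dots\otimes\Gamma_{j-1}\otimes W',\qquad W'=\Gamma_jw_{a_j}\cong\mathbb F[X]/(X^c).$$
The factors $\Gamma_i$ with $i>j$ act through their augmentations.

Let $\Gamma'=\bigotimes_{i\ge j}\Gamma_i$. Then $\Gamma$ is free over $\Gamma'$, and $W_j=\Gamma\otimes_{\Gamma'}W'$. So restriction $C(W_j)\to C_{\Gamma'}(W')$ is a quasi-isomorphism, where the subscript indicates the algebra used. It is the multiplicative map that kills $\xi_a$ and $y_a$ whenever $b_j\nmid a$.

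Let $T_i\subset T$ be generated by the $y_a$ with $b_i\mid a$ and $a<b_{i+1}$. It is $C_{\Gamma_i}(\mathbb F)$, inflated along the projection to $\Gamma_i$. The product map
$$C_{\Gamma_j}(W')\otimes T_{j+1}\otimes T_{j+2}\otimes\cdots\longrightarrow C_{\Gamma'}(W')\tag{4}$$
is dual to the Alexander–Whitney map. It is therefore a quasi-isomorphism. In each depth only finitely many factors matter.

*Step 4: the factors of (4).* Let $\Lambda=\mathbb F[X]/(X^e)$ and $0<c<e$. The minimal resolution of $\Lambda/(X^c)$ has differentials alternately $X^c$ and $X^{e-c}$. It shows that each $\operatorname{Ext}^n_\Lambda(\Lambda/(X^c),\mathbb F)$ is one-dimensional, and that a nonzero class in $\operatorname{Ext}^2_\Lambda(\mathbb F,\mathbb F)$ acts by isomorphisms $\operatorname{Ext}^n\to\operatorname{Ext}^{n+2}$. So we only need nonzero classes in low degrees.

- The classes $\xi_{a_j}\in H^0C_{\Gamma_j}(W')$ and $y_{b_i}\in H^1(T_i)$ are nonzero.

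- By (1), for $0<a<b_{i+1}$ the element $[b_{i+1};a]/\Phi_{b_{i+1}}$ is nonzero in $\mathbb F$ exactly when $b_i\mid a$. So $z_{b_{i+1}}$ is a nonzero cocycle of $T_i$. It is not a coboundary there, since $T_i$ has no element of degree $1$ and depth $b_{i+1}$.

- Put $n=a_{j+1}$, so that $b_j\le n-m<b_{j+1}$. The image of $\eta_n$ in $C_{\Gamma'}(W')$ lies in $C_{\Gamma_j}(W')$. Its coefficient of $\xi_{n-b_j}y_{b_j}$ is
$$(g_n/[b_j])\cdot[n-1;b_j-1].$$
The first factor is a unit times a product of polynomials $\Phi_t$ with $t<b_{j+1}$ and $t\nmid b_j$, so it is nonzero in $\mathbb F$. The second factor is nonzero by (C2). There is no $0$-cochain of depth $n$, so $\eta_n$ gives a nonzero class in $H^1C_{\Gamma_j}(W')$.

Thus the first factor of (4) has cohomology basis $\xi_{a_j}z_{b_{j+1}}^l$, $\eta_{a_{j+1}}z_{b_{j+1}}^l$ with $l\ge0$. The factor $T_i$ has cohomology basis $y_{b_i}^{\varepsilon}z_{b_{i+1}}^l$ with $\varepsilon\in\{0,1\}$ and $l\ge0$. Their products, in the order given by (4), are exactly the elements (3) with index $j$. ∎

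### 3.2 The closed form

**Corollary 7.** *If $d\ge1$ and $N=m+d\ge0$, then $C(V_m)_N$ is homotopy equivalent to $\mathcal K_A(N,d)$.*

*Proof.* Take the depth $N$ part of Theorem 6.

The empty chain contributes $K(\theta(N,d))$ if $m>0$, and $A[-1]$ if $N=0$. If $m<0<N$ it contributes zero. In that case $d>N$, so $\theta(N,d)=1$ and $B_\infty$ is contractible.

Now let $s=s(\nu)$ be finite. The depths occurring in $D_s$ lie in $[m,m+s)$, and $s$ divides $|\nu|$. So $\nu$ can contribute only if $|\nu|=d-r$, where $r=d\bmod s$. It then contributes $(D_s)_n\otimes L(\nu)$, where $n=m+r\equiv N\pmod s$. There are three cases.

- If $r=0$, then $n=m$. So $(D_s)_n$ is $0$ if $s\mid N$, and is $A\xi_m$ otherwise.

- If $r>0$ and $s\mid N$, then $n=m_s>m$. So $(D_s)_n=A\eta_n\cong A[-1]$.

- Suppose $r>0$ and $s\nmid N$, and put $h=\gcd(s,N)=\gcd(s,n)$.

  If $n>m_s$, then $(D_s)_n=0$. Also $h$ divides $n-m_s\le r$, so $\theta(h,r)=1$ and $B_s$ is contractible.

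  If $n<m_s$, then $(D_s)_n\cong K(\theta(n,r))$. The quotient $\theta(n,r)/\theta(h,r)$ is a product of polynomials $\Phi_t$ with $t\mid n$ and $t\nmid s$. Since $s\nmid n$, also $s\nmid t$. By (C1), this quotient is a unit in $A/\Phi_s$. As $K(\Phi_s)$ is quasi-isomorphic to $(A/\Phi_s)[-1]$, the complexes $K(\theta(n,r),\Phi_s)$ and $K(\theta(h,r),\Phi_s)$ are homotopy equivalent.

Since a shift of $K(\Phi_s)$ is a tensor factor of $L(\nu)$, the contribution is homotopy equivalent to $B_s\otimes L(\nu)$ in every case. ∎

## 4. Proof of Theorem 1

The Verma module $M(a)$ has basis $u_j$ $(j\ge0)$, with $u_j$ of weight $a-2j$ and
$$F^{(i)}u_j=[i+j;i]\,u_{i+j},\qquad E^{(i)}u_j=[a-j+i;i]\,u_{j-i}.$$
For $a\ge0$, the $u_j$ with $j>a$ span a submodule $M'(a)$, and $\Delta(a)=M(a)/M'(a)$.

We use one standard fact about the Schur algebra over a field ([Lu, §23.3], or dually [Do, §2.1]). For $a,b\ge0$ with $a+b=n$, the module $\Delta(a)\otimes\Delta(b)$ represents the weight space functor $Y\mapsto Y_{a-b}$ on $S(n)$-modules. In particular, these modules are projective generators.

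Regard an $S(n)$-module as a graded $\Gamma$-module by putting weight $n-2j$ in depth $j$. The next proposition is an integral and quantum form of the classical identity $\Delta(n)=R^1\operatorname{ind}_B^G(-n-2)$, which is used in a similar way in [LNZ].

**Proposition 8.** *Let $Y$ be an $S_A(n)$-module that is finite and free over $A$. For every $R$,*
$$\operatorname{RHom}_{S_R(n)}(Y\otimes R,\Delta(n))\cong C(Y)_{n+1}[1]\otimes R .$$

*Proof.* Let $\chi\in C(\Delta(n))_{n+1}$ be a $1$-cocycle representing the extension of graded $\Gamma$-modules
$$0\to Au_{n+1}\to\widetilde\Delta\to\Delta(n)\to0,\qquad \widetilde\Delta=M(n)/\langle u_j:j\ge n+2\rangle.$$
For a finitely generated projective $S_A(n)$-module $P$, pulling back $\chi$ defines a chain map
$$\alpha_P:\operatorname{Hom}_{S_A(n)}(P,\Delta(n))\longrightarrow C(P)_{n+1}[1].$$
It is natural in $P$ and compatible with base change.

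We claim that $\alpha_P$ is a homotopy equivalence. By (N) we may work over a field $\mathbb F$. By additivity we may take $P=\Delta(a)\otimes\Delta(b)$ with $a+b=n$. The source of $\alpha_P$ is then one-dimensional.

*The cohomology of the target.* On a tensor product of weight vectors, $F^{(c)}$ acts as $\sum_{i+j=c}F^{(i)}\otimes F^{(j)}$ with each term multiplied by a power of $v$. By triangularity, for any weight module $Z$, the module $M(a)\otimes Z$ is $\Gamma$-free on $u_0\otimes Z$. Likewise $Z\otimes M(b)$ is $\Gamma$-free on $Z\otimes u_0$. Consider
$$0\to M'(a)\otimes\Delta(b)\to M(a)\otimes\Delta(b)\to P\to0 .$$
The middle term is free on generators of depth at most $b$, so its complex $C(-)_{n+1}$ is acyclic. In depths at most $n+1$, the left term agrees with $M'(a)\otimes M(b)$. That module is free, with exactly one generator of depth $n+1$. Hence the cohomology of $C(P)_{n+1}$ is one-dimensional and lies in degree $1$.

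*Injectivity on cohomology.* Suppose $\varphi:P\to\Delta(n)$ is nonzero and $\varphi^*\chi$ is a coboundary. Then $\varphi$ lifts to a graded $\Gamma$-map $\tilde\varphi:P\to\widetilde\Delta$.

Choose $j$ minimal with $u_j\in\operatorname{im}\varphi$. The image is stable under the $E^{(i)}$, so $[n-j+i;i]=0$ in $\mathbb F$ for $1\le i\le j$. Iterating the $q$-Pascal rule gives
$$[n+1;j]=\sum_{i=0}^jv^{e_i}[n-j+i;i]$$
for some integers $e_i$. Only the term $i=0$ survives, so $[n+1;j]\ne0$.

Take $w\in P$ of depth $j$ with $\varphi(w)=u_j$. Since $P$ is zero in depth $n+1$,
$$0=\tilde\varphi(F^{(n+1-j)}w)=F^{(n+1-j)}u_j=[n+1;j]\,u_{n+1}.$$
This is a contradiction, and the claim follows.

Now resolve $Y$ by finitely generated projectives $P_\bullet$. The resolution splits over $A$, so $P_\bullet\otimes R$ is a projective resolution of $Y\otimes R$. The claim and this splitting give, respectively, the two quasi-isomorphisms
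$$\operatorname{Hom}_{S_R(n)}(P_\bullet\otimes R,\Delta(n))\longrightarrow\operatorname{Tot}C(P_\bullet)_{n+1}[1]\otimes R\longleftarrow C(Y)_{n+1}[1]\otimes R.\qquad∎$$

*Proof of Theorem 1.* Apply Proposition 8 with $n=\mu$. The highest weight of $\Delta(\lambda)$ or $\nabla(\lambda)$ lies in depth $\delta$, and $\mu+1-\delta=\sigma$.

(a) After lowering depths by $\delta$, the module $\Delta(\lambda)$ is $\Gamma/V_{\lambda+1}$. Since $\sigma>0$, the complex $C(\Gamma)_\sigma$ is contractible. Therefore
$$C(\Delta(\lambda))_{\mu+1}[1]\simeq C(V_{\lambda+1})_\sigma .$$
Apply Corollary 7 with $m=\lambda+1$, $N=\sigma$ and $d=\delta$.

(b) In the dual basis of $\nabla(\lambda)$ we have $F^{(i)}u_j^*=[\lambda-j;i]u^*_{i+j}$. For $a=j-\lambda-1$ we have $[a+i;i]=(-1)^i[\lambda-j;i]$. So $w_{j-\lambda-1}\mapsto(-1)^ju_j^*$ identifies $V_{-\lambda-1}$ with $\nabla(\lambda)$, up to a shift in depth. Since $-\lambda-1+\sigma=\delta$, this gives
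$$C(\nabla(\lambda))_{\mu+1}\cong C(V_{-\lambda-1})_\delta .$$
Apply Corollary 7 with $m=-\lambda-1$, $N=\delta$ and $d=\sigma$. ∎

## 5. The integral groups

*Proof of Theorem 2.* For $t\ge2$, $\Phi_t(1)=p$ if $t$ is a power of the prime $p$, and $\Phi_t(1)=1$ otherwise. So for $N>0$,
$$\theta(N,d)=N/\gcd(N,\operatorname{lcm}(1,\dots,d)).$$
Thus $B_\infty$ has the stated cohomology in degrees $0$ and $1$. This is also true for $N=0$, where the stated group is $\mathbb Z$.

For a nonempty chain $\nu$, the complex $L(\nu)$ is contractible unless all parts are powers of one prime $p$. Assume that they are.

If $p\mid e$, a change of basis gives $K(p,e)\cong K(p)\otimes K(0)$. We apply this to the factors $K(\Phi_{n_i})=K(p)$ with $i\ge2$. We also apply it to $B_s$ in the last case of its definition. There $\theta(\gcd(s,N),r)$ is a power of $p$, and it differs from $1$ exactly when $r<\gcd(s,N)$.

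So $B_s\otimes L(\nu)$ is homotopy equivalent to a sum of shifts of $K(p)$. Its cohomology is an $\mathbb F_p$-vector space with Poincaré polynomial
$$\beta_s(x)\,x^{2k_1}\prod_{i\ge2}x^{2k_i-1}(1+x).$$
This is divisible by $x^2$, so these summands do not affect $H^0$ or $H^1$. Now sum over $\nu$, using
$$\sum_{k\ge1}x^{2k}u^k=\frac{x^2u}{1-x^2u},\qquad 1+\sum_{k\ge1}x^{2k-1}(1+x)u^k=\frac{1+xu}{1-x^2u}.\qquad∎$$

*Proof of Corollary 3.* Put $N=a+b$. Since $n\ge N$, we may compute in the category of strict polynomial functors. We use two results that hold over any commutative ring.

First, by [RV2, Theorem 1.5] and contravariant duality, the groups in question depend only on $N$, $d$ and $i$. So we may take the pair $\Delta(N-d,1^d)$, $\Delta(N)$.

Second, we apply [RV2, Theorem 2.1(1)], which comes from Maliakas's resolution of hooks, to the divided power $\Delta(N)$. It says that the Ext groups of this pair are the cohomology of the following complex. In degree $d-j$ it has as basis the compositions $(n_0,\dots,n_j)$ of $N$ into positive parts with $n_0\ge N-d$. Its differential is the alternating sum of the maps merging $n_l$ and $n_{l+1}$ with coefficient $\binom{n_l+n_{l+1}}{n_l}$.

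This is the depth $N$ part of the bar complex of $V_{N-d}$ at $v=1$, with $j$ as homological degree. Its dual is homotopy equivalent to $\mathcal K_{\mathbb Z}(N,d)$ by Corollary 7. All cohomology groups of the latter are finite. By the universal coefficient theorem, $H_j$ of the bar complex is therefore isomorphic to $H^{j+1}\mathcal K_{\mathbb Z}(N,d)$. Take $j=d-i$. ∎

## 6. Proof of Theorem 4

This section uses only the field case of Theorem 1(a). For a partition $\nu$ with multiplicities $k_i$, put $\pi(\nu)=\prod\pi_{k_i}$. In characteristic $p$ with $v=1$, the Poincaré polynomial of $\mathcal K(N,d)$ is the sum of that of $B_\infty$ and
$$\sum_\nu\beta_{s(\nu)}(x)\,\pi(\nu).\tag{5}$$
Here $\nu$ runs over the nonempty partitions into parts $p,p^2,\dots$ with $|\nu|=d-(d\bmod s(\nu))$.

**Bounds on $\rho$.** Consider a sequence $(k_j)$ occurring in $f$, and put $c_j=\sum_{i>j}k_ip^{j-i}$. Then
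$$k_0+c_0=1,\qquad k_{j+1}+c_{j+1}=pc_j .$$
So the $c_j$ are integers that determine the sequence, and $\sum k_j=1+(p-1)\sum c_j$. Also $c_j>0$ exactly when some $k_i$ with $i>j$ is nonzero.

Hence a sequence with $\sum k_j=n$ is supported on $j<n$. It is determined by a composition of $(n-1)/(p-1)$, so there are at most $2^n$ such sequences.

For $0<x\le1$ we have $\pi_k(x)\le(2x)^k$. Thus $f(x)\le\sum_{n\ge1}(4x)^n$, and so $\rho\ge1/8$. Monotone convergence gives $f(\rho)\le1$. Therefore $\rho+\rho^2<1$, that is, $\rho^{-1}>(1+\sqrt5)/2$.

**The upper bound.** Let $P_D(x)$ be the sum of $\pi(\nu)$ over all partitions $\nu$ of $D$ into powers of $p$. Write the base $p$ expansion of $D$ as $p^{i_1}+\dots+p^{i_h}$, where $h$ is the digit sum.

By repeatedly merging $p$ equal parts, we see that every such $\nu$ is a union of partitions of $p^{i_1},\dots,p^{i_h}$. In particular $\nu$ has at least $h$ parts, so $x^h$ divides $P_D(x)$. For $x>0$ and $k\ge1$ we have $\pi_k(x)=x^{2k}(1+x^{-1})$, so $\pi_{k+k'}(x)\le\pi_k(x)\pi_{k'}(x)$. It follows that
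$$P_D(\rho)\le f(\rho)^h\le1 .$$

The sizes $|\nu|$ in (5) are truncations of the base $p$ expansion of $d$. Distinct truncations have distinct digit sums. So at most $n$ sizes contribute to the coefficient of $x^n$. At $x=\rho$, the terms of any one size sum to at most $1+\rho$, and the same bound holds for $B_\infty$. Hence
$$\gamma_n\rho^n\le(1+\rho)(n+1)\le2(n+1).$$

**The lower bound.** Fix $1\le h\le n$, and put $D=p^n+p^{2n}+\dots+p^{hn}$. Take $\lambda=0$ and $\mu=2D$, so that $N=D+1$ and $d=D$. Since $p\nmid N$, every partition of $D$ into parts $p,p^2,\dots$ occurs in (5) with $\beta_{s(\nu)}=1$.

A contribution to the coefficient of $x^n$ in $f^h$ comes from $h$ sequences, each supported on $j<n$. Use the $l$-th sequence to partition $p^{ln}$, taking $k_j$ parts equal to $p^{ln-j}$. Different values of $l$ use disjoint sets of part sizes, all divisible by $p$. So taking the union is injective on $h$-tuples of sequences, and it multiplies the weights $\pi$. Thus
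$$\dim\operatorname{Ext}^n(\Delta(0),\Delta(2D))\ge[x^n]f^h .$$
Put $U_n=[x^n](1-f)^{-1}=\sum_{h=1}^n[x^n]f^h$. Choosing the best $h$ gives
$$\max_\mu\dim\operatorname{Ext}^n(\Delta(0),\Delta(\mu))\ge U_n/n .$$

The number $U_n$ counts words of total degree $n$ in a graded alphabet with generating function $f$. So $U_1=1$ and $U_{n+n'}\ge U_nU_{n'}$. By Fekete's lemma, $U_n^{1/n}$ converges to the reciprocal of the radius of convergence of $\sum_hf^h$. That radius is $\rho$, because $f(x)<1$ for $0<x<\rho$ and $f(x)>1$ for $x>\rho$. Together with the upper bound, this proves the theorem. ∎
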